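\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{{\rm d}}

\title[Derivatives of entropy and Galilean symmetry]
{Derivatives of entropy and the Galilean symmetry of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ledoux expressed the time derivatives of the entropy along the heat flow
through a sequence of recursively defined polynomials $R_n$. Mansanarez, Poly
and Swan found the leading terms of these polynomials, and the degrees of the
remaining terms, by solving recurrences between individual coefficients. We
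give a short proof of their theorem in which no recurrence is solved. The
Galilean symmetry of the heat equation yields one formula for all the partial
derivatives of $R_n$, and both the leading terms and the degrees can be read
from it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy and iterated gradients along the heat flow}

Perturbing a real random variable $X$ by an independent standard Gaussian $N$
produces the \emph{heat flow}
\[
X_t=X+\sqrt{2t}\,N,\qquad t>0.
\]
The density $f_t$ of $X_t$ solves $\partial_t f_t=f_t''$, where primes stand for
derivatives in space. We write $v_t=\log f_t$ and consider the entropy
\[
H(X,t)=-\int_\R f_t\,v_t\,\dint x .
\]

By De Bruijn's identity \cite{Stam}, the first derivative of $H(X,\cdot)$ is the
Fisher information. The next few derivatives were computed in \cite{GWSV}, in
the equivalent language of the minimum mean-square error (MMSE). Ledoux then
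treated all orders by means of the iterated gradients of \cite{LedG}, whose
definition we recall in Section~\ref{s:operator}.

\begin{theorem}[\cite{Led}]\label{t:ledoux}
For $n\ge2$, the $n$-th iterated gradient is represented by a polynomial
$\tR_n=T_n^2+R_n$ with $R_n\in\Z[T_2,\dots,T_{n-1}]$. When all moments of $X$
are finite,
\[
\partial_t^nH(X,t)=(-2)^{n-1}\int_\R
f_t\,\tR_n\big(v_t^{(2)},\dots,v_t^{(n)}\big)\,\dint x,\qquad t>0 .
\]
\end{theorem}

The sequence begins with
\begin{gather*}
R_2=0,\qquad R_3=-2T_2^3,\qquad R_4=-12T_2T_3^2+6T_2^4,\\
R_5=-20T_2T_4^2-30T_3^2T_4+120T_2^2T_3^2-24T_2^5 .
\end{gather*}

Mansanarez, Poly and Swan \cite{MPS} determined how $R_{n+1}$ depends on its
last variable $T_n$. They deduced several cases of the conjecture of
\cite{GWSV} that the MMSE determines a law up to translation and reflection.
(A heavy-tailed counterexample to the unrestricted conjecture has since been
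given in \cite{Lara}.) Building on their analysis, Mansanarez \cite{Man}
identified the monomials of $\tR_n$ with the degree sequences of non-separable
graphs. This contains the statement on degrees in Theorem~\ref{t:main} below,
but does not give the coefficients. In another direction, Nguyen \cite{Ngu} used
the replica method to expand the derivatives of mutual information in
conditional moments.

\subsection{Our contribution regarding the polynomials $R_n$}

We give a new proof of the main theorem of \cite{MPS}. Throughout, degree means
total degree.

\begin{theorem}[\cite{MPS}]\label{t:main}
For every $n\ge3$,
\begin{equation}\label{e:main}
R_{n+1}=-n(n+1)T_2T_n^2+a_nT_n+\sum_{k=1}^{n-2}a_{n,k}T_{n-k},
\end{equation}
where $a_{n,k}\in\Z[T_2,\dots,T_{n-k}]$ has degree exactly $k+2$, and
\begin{equation}\label{e:an}
a_n=-(n+1)\sum_{k=3}^{n-1}\binom{n}{k-1}T_kT_{n+2-k}
\ \in\ \Z[T_2,\dots,T_{n-1}].
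\end{equation}
\end{theorem}

\begin{remark}\label{r:parity}
In \cite{MPS} the formula for $a_n$ is split according to parity. Pairing the
indices $k$ and $n+2-k$ in \eqref{e:an} gives, for $m\ge2$,
\begin{align*}
a_{2m}&=-(2m+1)\binom{2m}{m}T_{m+1}^2
-(4m+2)\sum_{k=3}^{m}\binom{2m}{k-1}T_{2m+2-k}T_k,\\
a_{2m+1}&=-(2m+2)\binom{2m+2}{m+1}T_{m+2}T_{m+1}\\
&\qquad-4(m+1)\sum_{k=3}^{m}\binom{2m+1}{k-1}T_{2m+3-k}T_k .
\end{align*}
These are the formulas of \cite{MPS}, with one misprint corrected. The arXiv
version prints $-2m\binom{2m}{m}$ as the coefficient of $T_{m+2}T_{m+1}$, where
$m$ should read $m+1$. The corrected value is the one consistent with the
polynomials $a_5$, $a_7$ and $R_9$ listed there; see Example~\ref{x:misprint}.
\end{remark}

Let $\Lambda$ be the linear operator that generates the iterated gradients, so
that $\tR_{n+1}=\Lambda\tR_n$ (see \eqref{e:Lambda}). We deduce
Theorem~\ref{t:main} from the following identity, which to our knowledge is new.

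\begin{theorem}\label{t:grad}
For $1\le j\le n$,
\begin{equation}\label{e:grad}
\frac{\partial\tR_n}{\partial T_j}=2\binom{n}{j}\,\Lambda^{n-j}T_j .
\end{equation}
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{t:main}}

The proof in \cite{MPS} follows individual monomials through the recursion. It
uses a sign rule and two further inductions for the degrees, and four lemmas,
each with its own case analysis, for the leading coefficients. We replace all of
this by three observations.
\begin{itemize}
\item After multiplication by a solution $f$ of the heat equation, $\Lambda$
becomes the heat operator.
\item The symmetry $G=x+2t\partial_x$ provides a perturbation $f+\eps G^jf$
which, to first order, moves only the variable $T_j$. Differentiating in $\eps$
gives \eqref{e:grad}.
\item By \eqref{e:grad}, the derivative of $R_{n+1}$ in $T_{n-k}$ is a multiple
of $\Lambda^{k+1}T_{n-k}$. For $k=0$ this is an explicit quadratic form, and
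each further factor $\Lambda$ adds one to the degree.
\end{itemize}
The proof uses only the definition of the iterated gradients and the rules of
differentiation. It relies on no result of \cite{MPS} or \cite{Man}.

\subsection{Structure of the paper}

Theorem~\ref{t:grad} is proved in Section~\ref{s:grad} and
Theorem~\ref{t:main} in Section~\ref{s:main}. The appendix, which the proofs do
not need, compares the formulas with polynomials computed in \cite{MPS}.

\section{The partial derivatives of $R_n$}\label{s:grad}

For a polynomial $P\in\R[T_0,T_1,\dots]$ and a smooth function $u$, we write
$\partial_jP=\partial P/\partial T_j$ and $P[u]=P(u,u',u'',\dots)$.

\subsection{An operator on polynomials}\label{s:operator}

Put $\Delta(u)=u''$ and $\Gamma(u)=(u')^2$. The iterated gradients of
\cite{LedG,Led} are defined by $\tilde\Gamma_1=\Gamma$ and
$\tilde\Gamma_{n+1}=[\Delta+\Gamma,\tilde\Gamma_n]$, and the polynomials $\tR_n$
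by $\tilde\Gamma_n(u)=\tR_n[u]$. Here the bracket is that of symmetric
multilinear maps, which on the diagonal reads
\[
2[A,B](u)=\frac{\dint}{\dint\eps}\Big|_{\eps=0}
\Big(A\big(u+\eps B(u)\big)-B\big(u+\eps A(u)\big)\Big).
\]
Thus the bracket with $\Delta+\Gamma$ acts on polynomials as the linear operator
$\Lambda$ given by
\begin{equation}\label{e:Lambda}
(\Lambda P)[u]=\frac12P[u]''+u'\,P[u]'
-\frac12\sum_{j\ge0}(\partial_jP)[u]\,\big(u''+(u')^2\big)^{(j)} .
\end{equation}
Since $2\Lambda T_0=T_1^2=\tR_1$, we have
\begin{equation}\label{e:power}
\tR_n=2\Lambda^nT_0,\qquad n\ge1 .
\end{equation}

By Leibniz's rule, $\big((u')^2\big)^{(j)}=2u'u^{(j+1)}+2Q_j[u]$ for $j\ge1$,
where
\begin{equation}\label{e:Q}
Q_j=\frac12\sum_{k=2}^{j}\binom{j}{k-1}T_kT_{j+2-k}\qquad(Q_1=0).
\end{equation}
If $P$ does not involve $T_0$ and we expand \eqref{e:Lambda} by the chain rule,
the terms $u^{(j+2)}\partial_jP$ and $u'u^{(j+1)}\partial_jP$ therefore cancel.
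On $\R[T_1,T_2,\dots]$ this leaves
\begin{equation}\label{e:LK}
\Lambda=L-K,\qquad
L=\frac12\sum_{i,j\ge1}T_{i+1}T_{j+1}\,\partial_i\partial_j,\qquad
K=\sum_{j\ge2}Q_j\,\partial_j .
\end{equation}
On homogeneous polynomials, $L$ preserves the degree and $K$ raises it by one.
The operators $L$ and $-K$ are those called $L$ and $H$ in \cite{MPS}.

\begin{remark}\label{r:shape}
The shape of $\tR_n$ stated in Theorem~\ref{t:ledoux} is visible in
\eqref{e:LK}. In $L$ and in $Q_j$ the factor $\frac12$ creates no denominator,
because the terms of each sum come in equal pairs or have even coefficients.
Hence $\Lambda$ maps $\Z[T_2,\dots,T_{n-1}]$ into $\Z[T_2,\dots,T_n]$, while
$\Lambda (T_n^2)=T_{n+1}^2-2T_nQ_n$. Starting from $\tR_1=T_1^2$, we get
$\tR_n=T_n^2+R_n$, with $R_n\in\Z[T_2,\dots,T_{n-1}]$ having no constant term.
\end{remark}

\subsection{Two identities for the heat operator}

From now on, functions are smooth near the origin of the $(t,x)$-plane, primes
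denote derivatives in $x$, and $h|_0$ means $h(0,0)$. We set
\[
\square=\tfrac12\big(\partial_x^2-\partial_t\big),\qquad G=x+2t\,\partial_x .
\]
The first lemma is the pointwise form of the computation behind
Theorem~\ref{t:ledoux}, and is standard in $\Gamma$-calculus.

\begin{lemma}\label{l:conj}
Suppose that $f>0$ and $\square f=0$, and let $u=\log f$. For every polynomial
$P$ and every $n\ge0$,
\[
\square^n\big(f\,P[u]\big)=f\,(\Lambda^nP)[u].
\]
\end{lemma}

\begin{proof}
We have $\partial_tu=u''+(u')^2$, so the sum in \eqref{e:Lambda} is
$\partial_t w$, where $w=P[u]$. Hence
$f\,(\Lambda P)[u]=f\,\square w+f'w'=\square(fw)$. Now iterate.
\end{proof}

The operator $G$ is the classical generator of the Galilean symmetry of the heat
equation; see for instance \cite{Olver}. The formula in the second lemma is a
pointwise analogue of Gaussian integration by parts.

\begin{lemma}\label{l:boost}
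The operators $G$ and $\square$ commute. Moreover, for all functions $g,w$ and
every $n\ge1$,
\[
\square^n\big((Gg)\,w\big)\big|_0=n\,\square^{n-1}(g\,w')\big|_0 .
\]
\end{lemma}

\begin{proof}
We have $\square(xh)=x\,\square h+h'$ and $\square(2th)=2t\,\square h-h$.
Together these give $\square G=G\square$, and the second gives
$\square^n(2th)=2t\,\square^nh-n\,\square^{n-1}h$. Applying $\square^n$ to
$(Gg)\,w=G(gw)-2t\,gw'$, we obtain
\[
\square^n\big((Gg)\,w\big)
=G\,\square^n(gw)-2t\,\square^n(gw')+n\,\square^{n-1}(gw').
\]
The first two terms on the right vanish at $t=x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:grad}}

Choose $d$ so that both sides of \eqref{e:grad} lie in $\R[T_1,\dots,T_d]$. We
compare them at an arbitrary point $\tau\in\R^d$.

The operator $G$ preserves solutions of $\square f=0$, and at $t=0$ it is
multiplication by $x$. Let $p$ be the Taylor polynomial of order $d$ of
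$\exp\big(\sum_{i=1}^d\tau_ix^i/i!\big)$ at $0$. Then $f=p(G)1$ is a polynomial
solution with $f(0,x)=p(x)$. So $f|_0=1$, and $u=\log f$ satisfies
$u^{(i)}|_0=\tau_i$ for $1\le i\le d$.

Likewise, $f_\eps=f+\eps\,G^jf$ is a solution with $f_\eps|_0=1$ and
\[
\log f_\eps(0,x)=u(0,x)+\log(1+\eps x^j).
\]
By \eqref{e:power} and Lemma~\ref{l:conj} with $P=T_0$,
\[
\tR_n[\log f_\eps]\big|_0=2\,\square^n\big(f_\eps\log f_\eps\big)\big|_0 .
\]
Everything is smooth in $(\eps,t,x)$ near the origin, so we may differentiate at
$\eps=0$. The only non-zero derivative of $x^j$ at $0$ is the $j$-th, and we get
\begin{align*}
j!\,(\partial_j\tR_n)(\tau)
&=2\,\square^n\big((G^jf)(1+u)\big)\big|_0\\
&=\frac{2\,n!}{(n-j)!}\,\square^{n-j}\big(f\,u^{(j)}\big)\big|_0
&&\text{(Lemma \ref{l:boost}, $j$ times)}\\
&=\frac{2\,n!}{(n-j)!}\,(\Lambda^{n-j}T_j)(\tau)
&&\text{(Lemma \ref{l:conj} with $P=T_j$).}
\end{align*}
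Dividing by $j!$ gives \eqref{e:grad}.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Fix $n\ge3$. Sorting the monomials of $R_{n+1}$ by their variable of largest
index gives a unique decomposition
\[
R_{n+1}=\sum_{k=0}^{n-2}a_{n,k}T_{n-k},\qquad a_{n,k}\in\Z[T_2,\dots,T_{n-k}].
\]
Let $0\le k\le n-2$ and $j=n-k$. Theorem~\ref{t:grad}, applied to
$\tR_{n+1}=T_{n+1}^2+R_{n+1}$, says that
\begin{equation}\label{e:key}
\partial_jR_{n+1}=2\binom{n+1}{j}\,\Lambda^{k+1}T_j .
\end{equation}

\subsection{The degree of $a_{n,k}$}

By \eqref{e:key}, a monomial $MT_j$ occurs in $R_{n+1}$ exactly when $M$ occurs
in $\Lambda^{k+1}T_j$. So the monomials of $a_{n,k}$ are those of
$\Lambda^{k+1}T_j$ that involve only $T_2,\dots,T_j$. By \eqref{e:LK},
$\Lambda^{k+1}T_j$ has degree at most $k+2$, and its part of degree $k+2$ is
$(-K)^{k+1}T_j$. All the $Q_i$ have non-negative coefficients, so no cancellation
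occurs in $K^{k+1}T_j$. Since $Q_j$ contains $T_2T_j$, it follows that
$K^{k+1}T_j$ contains $T_2^{k+1}T_j$. This monomial therefore occurs in
$a_{n,k}$, and $\deg a_{n,k}=k+2$.

\subsection{The quadratic form $a_n$}

Take $k=0$ in \eqref{e:key}. As $\Lambda T_n=-Q_n$ by \eqref{e:LK},
\[
\partial_n(a_{n,0}T_n)=\partial_nR_{n+1}=-2(n+1)Q_n=-2n(n+1)T_2T_n+a_n .
\]
In the last step we separated the two extreme terms of \eqref{e:Q}. The other
terms form the sum \eqref{e:an}, which does not involve $T_n$. Integrating in
$T_n$ from $0$ gives
\[
a_{n,0}T_n=-n(n+1)T_2T_n^2+a_nT_n ,
\]
which proves \eqref{e:main} and completes the proof.\qed

\appendix

\section{Comparison with explicit polynomials}

\begin{example}
We have $Q_2=T_2^2$, $Q_3=3T_2T_3$ and $Q_4=4T_2T_4+3T_3^2$. Theorem~\ref{t:grad}
gives
\[
\partial_4R_6=30\,\Lambda^2T_4=30\,(K-L)Q_4
=900T_2T_3^2+600T_2^2T_4-120T_3T_5-90T_4^2 .
\]
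This agrees with the expression of $R_6$ in \cite{MPS}, where the terms
containing $T_4$ are
\[
900T_2T_3^2T_4+300T_2^2T_4^2-120T_3T_4T_5-30T_4^3 .
\]
\end{example}

\begin{example}\label{x:misprint}
Formula \eqref{e:an} gives $a_5=-120T_3T_4$ and $a_7=-560T_4T_5-336T_3T_6$, as
listed in \cite{MPS}. The first odd case covered by the general formula printed
there is $m=4$, that is, the coefficient of $T_5T_6T_9$ in $R_{10}$. It can be
computed directly from their table for $R_9$. The only terms of $\tR_9$ that
contribute to it under \eqref{e:LK} are $T_9^2$, $-630T_5^2T_8$ and
$-1008T_4T_6T_8$, and they give
\[
-252-2\cdot630-1008=-2520=-10\binom{10}{5}.
\]
This is the value in Remark~\ref{r:parity}, whereas the misprinted expression
gives $-560$.
\end{example}

\end{document}
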